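\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bl}{\bm{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
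\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\He}{\cH^{\delta}_{edge}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the existence of two gapped edge states\\
in super honeycomb structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schr\"odinger operator with a super honeycomb lattice potential typically has a double Dirac cone at the $\Gamma$ point. If its folding symmetry is broken with opposite signs on the two sides of a rational edge, by a $\cP\cT$ symmetric perturbation of size $\delta$, two edge states appear whose energies differ at order $\delta^2$. Cao and Zhu obtained this theorem by multiscale expansions and a Lyapunov--Schmidt reduction. We give a short, self-contained proof. A Poincar\'e inequality and Green's formula show that a state with energy near the Dirac point is determined by two flux coefficients on a single cross-section, so there are at most two such states. Two explicit trial functions then give the eigenfunctions, and the energies up to $O(\delta^3)$. We state a mild growth condition on the derivatives of the domain wall, which the original proof uses tacitly, and we show that the theorem fails if this condition is dropped.
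\end{abstract}

\section{Introduction and notations}

\subsection{Introduction}

Edge states are waves that travel along the interface between two insulating media and decay away from it. They can be created by opening a gap at a Dirac point with perturbations of opposite signs on the two sides of the interface. Wu and Hu \cite{WH} found a way to do this that keeps both parity and time reversal symmetry. A honeycomb lattice is viewed in a cell three times larger than its own, which folds its two Dirac cones into a double cone, and only the extra translation symmetry is broken.

Cao and Zhu \cite{CZ} modeled this situation by the operator
\[
\He=-\Delta+V(\bx)+\delta\,\eta(\delta\,\bl\cdot\bx)\,W(\bx),
\]
where $V$ is a super honeycomb lattice potential, $W$ breaks the folding symmetry, and $\eta$ is a domain wall. Their main result \cite[Theorem 5.1]{CZ} gives two edge states at zero parallel momentum, with energies that agree at order $\delta$ and separate at order $\delta^2$. The proof expands four Bloch branches to second order, solves a multiscale hierarchy, splits a corrector into near-energy and far-energy parts, and eliminates the far part by a contraction. For the remaining Lyapunov--Schmidt reduction it refers to Fefferman, Lee-Thorp and Weinstein \cite{FLW}.

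A second method is known for single Dirac cones. One bounds the number of eigenvalues in the gap and then locates them with approximate eigenfunctions. This scheme is due to Drouot, Fefferman and Weinstein \cite{DFW}, and was carried out for honeycomb edges by Drouot \cite{D} and by Drouot and Weinstein \cite{DW}. Its hard part is the count, which these papers derive from asymptotic expansions of resolvents; see \cite{AW} for a recent such expansion at irrational edges. Sharp interfaces have been treated by layer potentials \cite{QLXZ}, including double cones of discrete Hamiltonians in the work of Ammari and Qiu \cite{AQ}.

In this paper, we follow the scheme of \cite{DFW} but count by an elementary argument. A Poincar\'e inequality shows that a state with energy near the Dirac energy is close, on each period cell, to one of the degenerate bulk modes. We label that mode by the flux through the boundary of the cell. Green's formula then gives a first-order recursion in $\mathbb{C}^4$ from one cell to the next, which can be summed explicitly. It leaves two free parameters. After this, trial functions with a single explicit corrector finish the proof. No resolvent expansion, near/far decomposition, fixed point argument or spectral theory of Dirac operators is needed. The method is aimed at the middle of the gap and, unlike \cite{D,DW}, does not describe the rest of it.

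Several ingredients are borrowed. The trial functions are a truncation of the multiscale ansatz of \cite{FLW,CZ}, and the symmetry computation in Lemma \ref{lem:matrices} condenses that of \cite{CZ}. The flux form is a standard tool for periodic waveguides \cite{FJ,AQ}. The recursion is summed as in the theory of exponential dichotomies \cite{Co}, and the last step uses the quadratic accuracy of Rayleigh quotients, as in the Kato--Temple inequality. No result of these papers is used in the proof.

One hypothesis needs comment. The definition of a domain wall in \cite{CZ} puts no restriction on the growth of $\eta'$ and $\eta''$, but the proof there requires the envelope of the edge states to lie in $H^3(\R)$. We assume exactly this. It holds, for example, whenever $\eta''$ grows at most polynomially. Without any such restriction the statement is false, as we show in Appendix \ref{app}. The existence of exactly two edge states near the Dirac energy remains true for every wall (Remark \ref{rem:all}).

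The rest of the paper has four sections. Section \ref{sec:model} sets up the model. Section \ref{sec:near} proves the three facts about the bulk operator that we need. Section \ref{sec:trial} constructs the trial functions. Section \ref{sec:main} states and proves the theorem.

\subsection{Notations}

\begin{itemize}
\item The lattice: $\bU=\Z\bu_1\oplus\Z\bu_2$ with $\bu_2=-R^*\bu_1$, where $R^*$ is the rotation by $2\pi/3$. The folding vector is $\bv_1=\frac13(2\bu_1-\bu_2)$, and $\tau=e^{2\pi i/3}$.
\item Symmetry operators: $\cR f(\bx)=f(R^*\bx)$, $\cV f(\bx)=f(\bx+\bv_1)$, $\cP f(\bx)=f(-\bx)$ and $\cT f=\bar f$.
\item The rational edge is $\R\bw_1$, where $\bw_1,\bw_2$ is a basis of $\bU$. The vector $\bl$, called $\bl_2$ in \cite{CZ}, is defined by $\bl\cdot\bw_1=0$ and $\bl\cdot\bw_2=2\pi$. We put
\[
t=\bl\cdot\bx,\qquad D=2\,\bl\cdot\nabla,\qquad h=2\pi\delta .
\]
\item The cylinder is $\Sigma=\R^2/\Z\bw_1$. Its part $\Omega=\{0<t<2\pi\}$ is a period cell of $\bU$. A function $f$ on $\Sigma$ is cut into the pieces $f_n=f(\cdot+n\bw_2)|_\Omega$, $n\in\Z$.
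\item Function spaces: $\chi=L^2(\R^2/\bU)$, identified with $L^2(\Omega)$, and $\chi_e=L^2(\Sigma)$. Unlabeled norms and inner products are those of $L^2(\Omega)$, $L^2(\Sigma)$ or $L^2(\R)$, according to the domain. Inner products are antilinear in the first argument.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $M\otimes M'$ is the block matrix $(M_{jk}M')$. Constants $C$ do not depend on $\delta\in(0,1]$.
\end{itemize}

\section{Bulk and edge operators}\label{sec:model}

This section lists the hypotheses, which are those of \cite[Theorem 5.1]{CZ}.

\subsection{Bulk operators}

Throughout, $V$ and $W$ are smooth $\bU$-periodic functions, invariant under $\cR$, $\cP$ and $\cT$. The super honeycomb lattice potential $V$ has the folding symmetry and $W$ breaks it:
\begin{equation}\label{eq:fold}
\cV V=V,\qquad W+\cV W+\cV^2W=0 .
\end{equation}
Let $E_1(\bk)\le E_2(\bk)\le\cdots$ be the Floquet--Bloch eigenvalues of $\cH_V=-\Delta+V$. We assume the following.

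\begin{itemize}
\item[(H1)] \emph{Fourfold degeneracy.} The eigenvalue $E_D=E_{n_*+1}(\mathbf 0)=\dots=E_{n_*+4}(\mathbf 0)$ has multiplicity four. Its eigenspace $\cK\subset\chi$ is spanned by
\[
\phi_1,\quad \phi_2=\cP\cT\phi_1,\quad \phi_3=\cP\phi_1,\quad \phi_4=\cT\phi_1,
\]
where $\|\phi_1\|=1$ and $\cV\phi_1=\cR\phi_1=\tau\phi_1$.
\item[(H2)] \emph{Nonzero Fermi velocity.} The phase of $\phi_1$ is fixed so that $\langle\phi_1,D\phi_2\rangle=i\gamma$, with $\gamma=v_F\|\bl\|>0$.
\item[(H3)] \emph{Gap opening.} $c_\sharp=\langle\phi_1,W\phi_3\rangle\ne0$.
\item[(H4)] \emph{No-fold condition.} $E_{n_*+j}(\lambda\bl)\ne E_D$ for $j=1,2,3,4$ and $\lambda\notin\Z$.
\end{itemize}

See \cite{CZ0} for the occurrence of such double cones. The eigenvalues of $(\cV,\cR)$ on $\phi_1,\dots,\phi_4$ are $(\tau,\tau)$, $(\tau,\bar\tau)$, $(\bar\tau,\tau)$, $(\bar\tau,\bar\tau)$, so the $\phi_j$ are orthonormal. The number $c_\sharp$ is real because $W\cP$ is self-adjoint. We set
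\[
s=\sgn c_\sharp,\qquad \kappa=|c_\sharp|/\gamma,\qquad A=\cH_V-E_D .
\]
On $\chi$, let $Q$ be the orthogonal projection onto $\cK$, let $Q_\perp=1-Q$, and let $G=A^{-1}Q_\perp$ be the reduced resolvent. It preserves smoothness and commutes with the four symmetry operators.

\subsection{Domain wall modulated edge operator}

\begin{definition}[\textbf{Domain walls and their envelopes}]\label{def:wall}
A \emph{domain wall} is a real function $\eta\in C^\infty(\R)$ with $\eta(0)=0$ and $\eta(\pm\infty)=\pm1$. Its \emph{envelope} is the positive solution of
\begin{equation}\label{eq:a}
a'=-\kappa\eta a,\qquad \|a\|=1 .
\end{equation}
The wall is \emph{tame} if $a\in H^3(\R)$, or equivalently if $\eta'a$ and $\eta''a$ belong to $L^2(\R)$.
\end{definition}

Since $\sgn(\zeta)\eta(\zeta)\ge\frac12$ outside a bounded interval,
\begin{equation}\label{eq:decay}
\frac{a(\zeta)}{a(\zeta')}=\exp\Big(-\kappa\int_{\zeta'}^{\zeta}\eta\Big)\le Ce^{-\kappa|\zeta-\zeta'|/2}
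\qquad\text{whenever $\zeta'$ lies between $0$ and $\zeta$.}
\end{equation}
In particular $a$ decays exponentially, and $\eta$ is tame if $\eta''$ grows at most polynomially.

\begin{remark}
Tameness is used in \cite[Section 5]{CZ} without being stated. The corrector equation there, posed in $\chi_e$, has $\partial_\zeta^2\psi^{(1)}$ as a source term, and $\psi^{(1)}$ contains $a'$ times a periodic function.
\end{remark}

We study $\He$ on $\chi_e$, where it is self-adjoint with domain $H^2(\Sigma)$, and we write
\[
A_\delta=\He-E_D=A+\delta\,\eta(\delta t)\,W .
\]

\section{Near-energy approximation}\label{sec:near}

This section concerns the bulk operator only. We compute the matrices of a few operators on $\cK$. We then show that a function $f$ with $Af$ small is close to $\cK$ on every cell, and we relate neighboring cells.

\subsection{Bifurcation matrices}

Define $D_0=QD|_{\cK}$ and
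\[
L=D+\kappa^{-1}W,\qquad N=L^*GL,\qquad b=\langle\phi_1,DGD\phi_2\rangle,
\]
where $L^*=-D+\kappa^{-1}W$. Define also
\[
\xi_1=\frac{s\phi_1-i\phi_4}{\sqrt2},\qquad \xi_2=\frac{s\phi_2-i\phi_3}{\sqrt2},\qquad \xi_\pm=\frac{\xi_1\pm\xi_2}{\sqrt2}.
\]

\begin{lemma}[\textbf{Bifurcation matrices}]\label{lem:matrices}
\leavevmode
\begin{enumerate}
\item In the basis $\phi_1,\dots,\phi_4$ we have $D_0=i\gamma\,\sigma_3\otimes\sigma_1$, and
\[
S:=-\kappa^{-1}D_0^{-1}QW|_{\cK}=-s\,\sigma_2\otimes\sigma_1
\]
is a Hermitian involution. Its $+1$ eigenspace $\cK_+$ has the orthonormal basis $\xi_1,\xi_2$, and $QL=0$ on $\cK_+$.
\item With $\nu=\langle\xi_1,N\xi_1\rangle\in\R$, we have $\langle\xi_\pm,N\xi_\pm\rangle=\nu\mp\re b$ and $\langle\xi_+,N\xi_-\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be an operator with $\cT X\cT=X$ and $\cP X\cP=\pm X$, and put $X_j=\langle\phi_1,X\phi_j\rangle$. Since $\cP$ and $\cT$ permute the $\phi_j$, the first row determines the matrix of $X$:
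\begin{equation}\label{eq:matrix}
\big(\langle\phi_j,X\phi_k\rangle\big)_{j,k}=
\begin{pmatrix}
X_1&X_2&X_3&X_4\\
\pm\overline{X_2}&\pm\overline{X_1}&\pm\overline{X_4}&\pm\overline{X_3}\\
\pm X_3&\pm X_4&\pm X_1&\pm X_2\\
\overline{X_4}&\overline{X_3}&\overline{X_2}&\overline{X_1}
\end{pmatrix}.
\end{equation}
Let $\cU$ be $\cV$ or $\cR$. If $X$ commutes with $\cU$, then $X_j=0$ when $\phi_1$ and $\phi_j$ have different $\cU$-eigenvalues. If the $\cU$-average $\sum_{k=0}^2\cU^kX\cU^{-k}$ is zero, then $X_j=0$ when they have the same $\cU$-eigenvalue. The $\cR$-average of $D$ is zero because the three rotations of $\bl$ add up to zero. With \eqref{eq:fold} this gives the following table.
\[
\begin{array}{c|c|c|c|l}
X&\text{sign}&\text{commutes with}&\text{zero average under}&\text{vanishing entries}\\ \hline
D&-&\cV&\cR&X_1,\ X_3,\ X_4\\
W&+&\cR&\cV&X_1,\ X_2,\ X_4\\
DGD&+&\cV&&X_3,\ X_4\\
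WGW&+&\cR&&X_2,\ X_4\\
WGD-DGW&-&&\cR&X_1,\ X_3
\end{array}
\]
The first two lines give $D_0=i\gamma\,\sigma_3\otimes\sigma_1$ and $QW|_\cK=c_\sharp\,\sigma_1\otimes I$. The formula for $S$ follows, and one checks that $S\xi_1=\xi_1$ and $S\xi_2=\xi_2$. As $S$ has trace zero and $QL|_\cK=D_0(1-S)$, part 1 is proved.

For part 2, write $N=-DGD+\kappa^{-2}WGW+\kappa^{-1}(WGD-DGW)$. By \eqref{eq:matrix},
\begin{gather*}
\langle\xi_1,X\xi_1\rangle=\re X_1+s\im X_4,\qquad
\langle\xi_2,X\xi_2\rangle=\pm(\re X_1-s\im X_4),\\
\langle\xi_1,X\xi_2\rangle=\re X_2+s\im X_3 .
\end{gather*}
For each of the last three operators in the table, the two diagonal entries are therefore equal. These operators are Hermitian, so \eqref{eq:matrix} also gives $X_2=\pm X_2$ and $X_3=\pm\overline{X_3}$. Hence $\langle\xi_1,X\xi_2\rangle$ is $\re b$ for $DGD$ and zero for the other two. The matrix of $N$ in the basis $\xi_1,\xi_2$ is thus $\nu I-(\re b)\sigma_1$.
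\end{proof}

\subsection{A Poincar\'e inequality along the direction $\bl$}

\begin{proposition}[\textbf{Poincar\'e inequality}]\label{prop:poincare}
Let $Z$ be a bounded linear projection of $H^2(\Omega)$ onto $\cK$. Then
\[
\sum_{n\in\Z}\|f_n-Zf_n\|_{H^2(\Omega)}^2\le C\|Af\|^2\qquad\text{for all } f\in H^2(\Sigma).
\]
\end{proposition}

\begin{proof}
The operator $A(\lambda)=e^{-i\lambda t}Ae^{i\lambda t}=A-i\lambda D+\lambda^2\|\bl\|^2$ on $\chi$ has the eigenvalues $E_n(\lambda\bl)-E_D$. We first check that it is invertible for $0<|\lambda|\le\frac12$. By first-order perturbation theory \cite[Chapters II and VII]{K}, the four eigenvalues that issue from $0$ are $\mu\lambda+O(\lambda^2)$, where $\mu$ runs over the eigenvalues $\gamma,\gamma,-\gamma,-\gamma$ of $-iD_0$. So $E_{n_*+1}(\lambda\bl)<E_D<E_{n_*+4}(\lambda\bl)$ for small $\lambda\neq0$. By continuity and (H4), this persists for $0<|\lambda|\le\frac12$. The bands not covered by (H4) lie below the first of these two or above the second, so no band meets $E_D$.

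The degeneracy at $\lambda=0$ can be factored out. Since $AQ=0$,
\[
A(\lambda)=T(\lambda)\,(Q_\perp+\lambda Q),\qquad T(\lambda)=A(\lambda)Q_\perp+(-iD+\lambda\|\bl\|^2)Q .
\]
The operator $T(\lambda):H^2(\R^2/\bU)\to\chi$ is norm continuous in $\lambda$ and invertible for $0<|\lambda|\le\frac12$. It is also invertible at $\lambda=0$, where it is block triangular with diagonal blocks $-iD_0$ on $\cK$ and $A$ on $\cK^\perp$. By compactness, $T(\lambda)^{-1}$ is uniformly bounded for $|\lambda|\le\frac12$. Hence, for smooth periodic $p$,
\begin{equation}\label{eq:fiber}
\|Q_\perp p\|_{H^2}+|\lambda|\,\|Qp\|\le C\|A(\lambda)p\|,\qquad |\lambda|\le\tfrac12 .
\end{equation}

By density we may assume $f\in C_c^\infty(\Sigma)$. The function $F_\lambda=\sum_ne^{-2\pi in\lambda}f(\cdot+n\bw_2)$ has the form $e^{i\lambda t}p$ with $p$ smooth and periodic. We have $F_\lambda-Qp=e^{i\lambda t}Q_\perp p+(e^{i\lambda t}-1)Qp$, and $1-Z$ annihilates $Qp$. So \eqref{eq:fiber} gives
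\[
\|(1-Z)F_\lambda\|_{H^2(\Omega)}\le C\|F_\lambda-Qp\|_{H^2(\Omega)}\le C\|A(\lambda)p\|=C\|AF_\lambda\|_{L^2(\Omega)} .
\]
Square, integrate over $|\lambda|\le\frac12$, and apply Parseval's identity to both sides.
\end{proof}

\subsection{The flux through a cross-section}

We now choose $Z$ so that neighboring cells are related by an exact identity.

\begin{lemma}[\textbf{Flux identity}]\label{lem:flux}
There is a bounded linear projection $Z$ of $H^2(\Omega)$ onto $\cK$ such that
\begin{equation}\label{eq:flux}
Zf_{n+1}-Zf_n=-2\pi D_0^{-1}Q(Af)_n\qquad\text{for all } f\in H^2(\Sigma),\ n\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bn=\bl/\|\bl\|$. By the trace theorem, the formula
\[
\langle\phi,Jg\rangle=2\pi\int_{\{t=0\}}\big(\bar\phi\,\partial_\bn g-g\,\partial_\bn\bar\phi\big)\,d\sigma,\qquad \phi\in\cK,
\]
defines a bounded map $J:H^2(\Omega)\to\cK$. Since $\bar\phi$ is periodic and $A\bar\phi=0$, Green's formula on $\Omega$ reads $Jf_{n+1}-Jf_n=-2\pi Q(Af)_n$.

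If $g\in\cK$, Green's formula also shows that the integral is the same over every circle $\{t=t_0\}$. Averaging over $0<t_0<2\pi$ and integrating by parts, we get
\[
\langle\phi,Jg\rangle=\int_\Omega\big(\bar\phi\,\bl\cdot\nabla g-g\,\bl\cdot\nabla\bar\phi\big)\,d\bx=\langle\phi,Dg\rangle .
\]
Thus $J=D_0$ on $\cK$, and we take $Z=D_0^{-1}J$.
\end{proof}

\section{Two-scale trial functions}\label{sec:trial}

In this section the wall is tame. For a function $g$ on $\R$ and a smooth periodic function $p$, we write
\[
[g\,p](\bx)=\sqrt h\,g(\delta t)\,p(\bx).
\]
A change of variables gives
\begin{equation}\label{eq:size}
\|[g\,p]\|\le|\Omega|^{1/2}\,\|p\|_{L^\infty}\|g\| .
\end{equation}
Moreover, for $g_1,g_2\in H^1(\R)$,
\begin{equation}\label{eq:average}
\big\langle[g_1p_1],[g_2p_2]\big\rangle=\langle g_1,g_2\rangle\langle p_1,p_2\rangle+O(\delta).
\end{equation}
Indeed, with $g=\bar g_1g_2$, the left side is $\int_\Omega\bar p_1p_2\;h\sum_ng(\delta t+hn)\,d\bx$, and the Riemann sum $h\sum_ng(\delta t+hn)$ differs from $\int_\R g$ by at most $h\|g'\|_{L^1}$.

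The trial functions are
\[
\Psi_\pm=[a\,\xi_\pm]+\delta\,[a'\,\theta_\pm]\in H^2(\Sigma),\qquad \theta_\pm=GL\xi_\pm,
\]
and the second-order energies are
\begin{equation}\label{eq:E2}
\cE^{(2)}_\pm=\|a'\|^2\big(\|\bl\|^2-\nu\pm\re b\big).
\end{equation}

\begin{proposition}[\textbf{Approximate edge states}]\label{prop:trial}
For $j,k\in\{+,-\}$,
\[
\langle\Psi_j,\Psi_k\rangle=\delta_{jk}+O(\delta),\qquad
\|A_\delta\Psi_k\|=O(\delta^2),\qquad
\langle\Psi_j,A_\delta\Psi_k\rangle=\delta^2\cE^{(2)}_k\delta_{jk}+O(\delta^3),
\]
where $\delta_{jk}$ is the Kronecker symbol.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:size} and \eqref{eq:average}. By the product rule,
\[
A_\delta[g\,p]=[g\,Ap]-\delta[g'\,Dp]+\delta[\eta g\,Wp]-\delta^2\|\bl\|^2[g''\,p].
\]
Since $A\xi_k=0$ and $\eta a=-a'/\kappa$, this gives
\begin{equation}\label{eq:leading}
A_\delta[a\,\xi_k]=-\delta[a'\,L\xi_k]-\delta^2\|\bl\|^2[a''\,\xi_k].
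\end{equation}
By Lemma \ref{lem:matrices}, $QL\xi_k=0$, so $A\theta_k=L\xi_k$. The corrector therefore cancels the term of order $\delta$:
\[
A_\delta\Psi_k=\delta^2\Big(-\|\bl\|^2[a''\,\xi_k]-[a''\,D\theta_k]+[\eta a'\,W\theta_k]\Big)-\delta^3\|\bl\|^2[a'''\,\theta_k].
\]
With \eqref{eq:size}, this proves the second claim. For the third, apply \eqref{eq:average}. The functions $a''$ and $\eta a'$ are in $H^1(\R)$ by tameness, and $-\langle a,a''\rangle=\|a'\|^2=-\kappa\langle a,\eta a'\rangle$. Hence
\begin{align*}
\delta^{-2}\langle\Psi_j,A_\delta\Psi_k\rangle
&=\|a'\|^2\Big(\|\bl\|^2\delta_{jk}+\langle\xi_j,D\theta_k\rangle-\kappa^{-1}\langle\xi_j,W\theta_k\rangle\Big)+O(\delta)\\
&=\|a'\|^2\Big(\|\bl\|^2\delta_{jk}-\langle\xi_j,N\xi_k\rangle\Big)+O(\delta),
\end{align*}
and Lemma \ref{lem:matrices} finishes the proof.
\end{proof}

\section{Existence of two gapped edge states}\label{sec:main}

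We can now state the theorem. Its proof combines the trial functions with an upper bound on the number of eigenvalues.

\begin{theorem}[\textbf{Two gapped edge states}]\label{thm:main}
Assume \textup{(H1)--(H4)}, let $\eta$ be a tame domain wall, and suppose that
\begin{equation}\label{eq:nondeg}
\re b=\re\big\langle\phi_1,\;2\bl\cdot\nabla\,(\cH_V-E_D)^{-1}Q_\perp\,2\bl\cdot\nabla\phi_2\big\rangle\ne0 .
\end{equation}
There exist $\eps,\delta_0>0$ such that, for $0<\delta<\delta_0$, the spectrum of $\He$ on $\chi_e$ in the interval $(E_D-\eps\delta,E_D+\eps\delta)$ consists of two simple eigenvalues $\cE_\pm$. They have the following properties.
\begin{enumerate}
\item With $\cE^{(2)}_\pm$ given by \eqref{eq:E2},
\[
\cE_\pm=E_D+\cE^{(2)}_\pm\delta^2+O(\delta^3),\qquad \cE^{(2)}_+-\cE^{(2)}_-=2\|a'\|^2\re b\ne0 .
\]
\item The eigenfunctions can be normalized so that
\[
\psi_\pm(\bx)=a(\delta\,\bl\cdot\bx)\,\xi_\pm(\bx)+O_{H^2(\Sigma)}(\delta^{1/2}).
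\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the notation of \cite{CZ}, $a\,\xi_m=\sum_j\bm\alpha^m_j\phi_j$ for $m=1,2$, where $\bm\alpha^1,\bm\alpha^2$ are the zero modes of the effective Dirac operator. So this is \cite[Theorem 5.1]{CZ}, with the coefficients $(c^1,c^2)=(1,\pm1)/\sqrt2$. In addition, the error $o(\delta^2)$ is replaced by $O(\delta^3)$ and other spectrum near $E_D$ is excluded.
\end{remark}

\subsection{Counting the edge states}

\begin{proposition}[\textbf{At most two edge states}]\label{prop:count}
Assume \textup{(H1)--(H4)}, and let $\eta$ be any domain wall. There exist $\eps,\delta_0>0$ such that, for $0<\delta<\delta_0$, the spectral projection $\Pi$ of $A_\delta$ for the interval $(-\eps\delta,\eps\delta)$ has rank at most two.
\end{proposition}

\begin{proof}
Let $0<\eps\le1$. The constants below do not depend on $\eps$. For $f\in\Ran\Pi$, put $z_n=Zf_n\in\cK$, with $Z$ from Lemma \ref{lem:flux}, and split $z_n=z_n^++z_n^-$ with $Sz_n^\pm=\pm z_n^\pm$. As $\dim\cK_+=2$, it suffices to show that $z_0^+=0$ implies $f=0$.

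We have $\|A_\delta f\|\le\eps\delta\|f\|$, hence $\|Af\|\le C\delta\|f\|$. By Proposition \ref{prop:poincare},
\begin{equation}\label{eq:close}
\Big(\sum_n\|f_n-z_n\|^2\Big)^{1/2}\le C\delta\|f\|,\qquad\text{and so}\qquad \|z\|_{\ell^2}\le C\|f\| .
\end{equation}
Let $\omega=\sup\{|\eta(\zeta)-\eta(\zeta')|:|\zeta-\zeta'|\le h\}$. It tends to $0$ with $\delta$, because $\eta$ is uniformly continuous. Insert
\[
(Af)_n=(A_\delta f)_n-\delta\,\eta(hn+\delta t)\,Wf_n
\]
into \eqref{eq:flux}, and in the last term replace $\eta(hn+\delta t)$ by $\eta(hn)$ and $f_n$ by $z_n$. Since $D_0^{-1}QW=-\kappa S$ on $\cK$, we obtain
\[
z_{n+1}=\big(1-h\kappa\,\eta(hn)S\big)z_n+hr_n,\qquad \|r\|_{\ell^2}\le C(\eps+\omega+\delta)\|f\| .
\]
Put $a_n=a(hn)$. By \eqref{eq:a}, $(a_{n+1}/a_n)^{\pm1}=1\mp h\kappa\,\eta(hn)+O\big(h(\omega+\delta)\big)$ uniformly in $n$. So the recursion can be written as
\begin{equation}\label{eq:recursion}
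\frac{z_n^+}{a_n}-\frac{z_{n-1}^+}{a_{n-1}}=h\,\frac{r_n^+}{a_n},\qquad
a_nz_n^--a_{n-1}z_{n-1}^-=h\,a_nr_n^-,
\end{equation}
with new remainders that satisfy $\|r^\pm\|_{\ell^2}\le C(\eps+\omega+\delta)\|f\|$.

Both equations telescope. We sum the first from $0$, using $z_0^+=0$, and the second from $\pm\infty$, using $a_nz_n^-\to0$:
\begin{align*}
z_n^+&=h\sum_{0<k\le n}\frac{a_n}{a_k}\,r_k^+,&
z_n^-&=-h\sum_{k>n}\frac{a_k}{a_n}\,r_k^-&&(n\ge0),\\
z_n^+&=-h\sum_{n<k\le0}\frac{a_n}{a_k}\,r_k^+,&
z_n^-&=h\sum_{k\le n}\frac{a_k}{a_n}\,r_k^-&&(n<0).
\end{align*}
In each quotient the lower index lies between $0$ and the upper one. By \eqref{eq:decay}, each quotient is at most $Ce^{-\kappa h|n-k|/2}$. Since $h\sum_ke^{-\kappa h|k|/2}\le C$, Young's inequality gives $\|z^\pm\|_{\ell^2}\le C\|r^\pm\|_{\ell^2}$. Together with \eqref{eq:close},
\[
\|f\|\le\|z\|_{\ell^2}+C\delta\|f\|\le C(\eps+\omega+\delta)\|f\| .
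\]
If $\eps$ and $\delta$ are small enough, this forces $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\eps$ and $\Pi$ as in Proposition \ref{prop:count}. By the spectral theorem and Proposition \ref{prop:trial},
\begin{equation}\label{eq:proj}
\|\Psi_\pm-\Pi\Psi_\pm\|\le(\eps\delta)^{-1}\|A_\delta\Psi_\pm\|=O(\delta).
\end{equation}
So the Gram matrix of $\Pi\Psi_+,\Pi\Psi_-$ is $I+O(\delta)$, and by Proposition \ref{prop:count} these two functions are a basis of $\Ran\Pi$. Using \eqref{eq:proj} and Proposition \ref{prop:trial} again,
\[
\langle\Pi\Psi_j,A_\delta\Pi\Psi_k\rangle
=\langle\Psi_j,A_\delta\Psi_k\rangle+\langle\Pi\Psi_j-\Psi_j,A_\delta\Psi_k\rangle
=\delta^2\cE^{(2)}_k\delta_{jk}+O(\delta^3).
\]
In this basis, $\delta^{-2}A_\delta|_{\Ran\Pi}$ therefore has the matrix
\[
\diag\big(\cE^{(2)}_+,\cE^{(2)}_-\big)+O(\delta).
\]
The diagonal entries are distinct by \eqref{eq:nondeg}, since $a$ is not constant. So this $2\times2$ matrix has simple eigenvalues $\cE^{(2)}_\pm+O(\delta)$, with eigenvectors $(1,O(\delta))$ and $(O(\delta),1)$. This proves the description of the spectrum and part 1.

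By \eqref{eq:proj}, the corresponding eigenfunctions are $[a\,\xi_\pm]+\rho_\pm$ with $\|\rho_\pm\|=O(\delta)$. The eigenvalue equation and \eqref{eq:leading} give $\|A_\delta\rho_\pm\|=O(\delta)$. The potential of $A_\delta$ is bounded uniformly in $\delta$, so
\[
\|\rho_\pm\|_{H^2(\Sigma)}\le C\big(\|\Delta\rho_\pm\|+\|\rho_\pm\|\big)\le C\big(\|A_\delta\rho_\pm\|+\|\rho_\pm\|\big)=O(\delta).
\]
Dividing by $\sqrt h=\sqrt{2\pi\delta}$ gives part 2. \qed

\begin{remark}[\textbf{Arbitrary walls}]\label{rem:all}
Without tameness and without \eqref{eq:nondeg}, the spectrum in $(E_D-\eps\delta,E_D+\eps\delta)$ still consists of exactly two eigenvalues, counted with multiplicity, and both are $E_D+o(\delta)$. Indeed, $\eta$ is a uniform limit of walls $\tilde\eta$ that are constant near $\pm\infty$, hence tame. The trial functions of $\tilde\eta$ are almost orthonormal and satisfy $\|A_\delta\tilde\Psi_\pm\|\le\delta\|W\|_{L^\infty}\|\eta-\tilde\eta\|_{L^\infty}+O(\delta^2)$. So for every $\eps'>0$ and all small $\delta$, the spectral projection of $A_\delta$ for $(-\eps'\delta,\eps'\delta)$ has rank at least two. Proposition \ref{prop:count} gives the matching upper bound.
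\end{remark}

\appendix
\section{Tameness cannot be dropped}\label{app}

This appendix is not needed for the proof above. It shows that some restriction on the derivatives of $\eta$ is necessary: far from the edge, a smooth wall can oscillate fast enough to resonate with the lattice. Condition \eqref{eq:nondeg} does not involve $W$ or $\eta$, so the construction preserves it.

\begin{proposition}\label{prop:counter}
Assume \textup{(H1)--(H4)}. After an arbitrarily small change of $W$ that preserves all the hypotheses, there is a domain wall $\eta$ for which the following statement is false.

\smallskip\noindent
$(*)$ There is a basis $\xi^{(1)},\xi^{(2)}$ of $\cK_+$ such that, for all small $\delta$, the operator $\He$ has eigenpairs with $\cE_j=E_D+O(\delta^2)$ and $\psi_j=a(\delta t)\xi^{(j)}+O_{H^1(\Sigma)}(\delta^{1/2})$, $j=1,2$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $W$.} We arrange that, for some integer $m\ne0$,
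\begin{equation}\label{eq:resonance}
\int_\Omega e^{imt}\,W|\xi_1|^2\,d\bx\ne0 .
\end{equation}
We have $|\xi_1|^2=|\phi_1|^2+Y$ with $Y=-s\im(\phi_1^2)$. The function $|\phi_1|^2$ is $\cV$-invariant, while $\phi_1^2$ and its conjugate have the $\cV$-eigenvalues $\bar\tau$ and $\tau$. So $Y$ is nonzero and orthogonal to the $\cV$-invariant functions. If $3$ divides $m$, then $e^{-imt}$ is $\cV$-invariant, and $e^{-imt}Y$ has the same orthogonality. Let $W_m$ be the sum of the six rotations of $e^{-imt}Y$ by multiples of $\pi/3$. These rotations preserve the lattices $\bU$ and $\bU+\Z\bv_1$. Hence $\re W_m$ and $\im W_m$ have all the symmetries required of $W$, including \eqref{eq:fold}. By the Riemann--Lebesgue lemma,
\[
\int_\Omega e^{imt}\,W_m|\xi_1|^2\,d\bx\longrightarrow\int_\Omega Y^2\,d\bx>0\qquad(m\to\infty,\ m\in3\Z).
\]
Adding to $W$ a small multiple of $\re W_m$ or $\im W_m$, with $m$ large, gives \eqref{eq:resonance}. It changes neither $s$ nor $\xi_1$.

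\emph{Step 2: a consequence of $(*)$.} Let $p(t)=|\Omega|\int_0^1(W|\xi_1|^2)(y\bw_1+\frac{t}{2\pi}\bw_2)\,dy$. This real $2\pi$-periodic function has a nonzero $m$-th Fourier coefficient by \eqref{eq:resonance}. Set
\[
\Lambda_\delta(g)=\frac1\delta\int_\R g'(\zeta)\,p(\zeta/\delta)\,d\zeta,\qquad 0<\delta\le1 .
\]
If $(*)$ holds, a linear combination of $\psi_1$ and $\psi_2$ gives $[a\,\xi_1]=\psi+\rho$ with $\|A_\delta\psi\|=O(\delta^2)$ and $\|\rho\|_{H^1}=O(\delta)$. The quadratic form of $A_\delta$ at $[a\,\xi_1]$ is then $O(\delta^2)$. Since $A\xi_1=0$ and $\eta a^2=-(a^2)'/(2\kappa)$, an integration by parts shows that this form equals
\[
\delta^2\|\bl\|^2\,\big\|[a'\,\xi_1]\big\|^2-\frac{\delta^2}{2\kappa}\,\Lambda_\delta(a^2).
\]
By \eqref{eq:size}, $(*)$ therefore implies that $\Lambda_\delta(a^2)$ is bounded for $0<\delta\le1$.

\emph{Step 3: choice of $\eta$.} Consider the Fr\'echet space of real smooth functions $g$ that vanish on $(-\infty,1]$ and for which the norms
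\[
\|g\|_k=\sup_{\zeta}e^{\zeta^2}\big(|g|+|g'|\big)+\|g\|_{C^k([0,k])},\qquad k\ge1,
\]
are finite. The functionals $\Lambda_\delta$ are continuous on it, but not equicontinuous. To see this, fix $k$ and a nonzero $\beta\ge0$ in $C_c^\infty((k,k+1))$, and put $g_\delta=\delta\beta(\zeta)\sin(m\zeta/\delta+\vartheta)$. Then $\|g_\delta\|_k$ is bounded, while
\[
\delta\Lambda_\delta(g_\delta)\longrightarrow\frac m{2\pi}\int_\R\beta\,d\zeta\int_0^{2\pi}\cos(mt+\vartheta)\,p(t)\,dt\qquad(\delta\to0),
\]
which is nonzero for a suitable $\vartheta$. By the Banach--Steinhaus theorem, $\Lambda_\delta(g)$ is unbounded for some $g$ in the space.

For all small real $c$, the function $q_c=(\cosh\zeta)^{-2\kappa}+cg$ is positive, and $\eta=-q_c'/(2\kappa q_c)$ is a domain wall whose envelope has $a^2$ proportional to $q_c$. The family $\Lambda_\delta(q_c)$ is bounded for at most one value of $c$. For the other small values, $(*)$ fails by Step 2.
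\end{proof}

\end{document}
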